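\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\m}{\mathfrak m}

\title[Projective dimension of quadrics in fixed codimension]{The projective dimension of algebras of fixed codimension presented by quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

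\begin{document}

\begin{abstract}
We find the asymptotically sharp bound on the projective dimension of an ideal of fixed height $h$ generated by $n$ quadrics, in characteristic zero. For every $h\ge4$ it is $2^{h-4}(3+\sqrt5)\,n+o(n)$.
\end{abstract}

\maketitle

\section{Introduction}

We study how large the projective dimension of an ideal of quadrics can be when its height and its number of generators are given. The subject goes back to Stillman \cite{PS}, who asked for bounds on projective dimension that do not involve the number of variables. Let $K$ be an algebraically closed field of characteristic zero. Write $P(h,n)$ for the largest value of $\pd(R/I)$, where $R$ is any polynomial ring over $K$ and $I$ is an ideal of height $h$ generated by at most $n$ quadrics. Huneke, Mantero, McCullough and Seceleanu \cite{HMMS} proved that $P(2,n)=2n-2$, and proposed an extension to all heights.

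\begin{qst}[{\cite[Question 6.2]{HMMS}, \cite[Conjecture 11.4]{AH3}}]\label{Q}
Is $P(h,n)\le h(n-h+1)$?
\end{qst}

McCullough's examples \cite{McC} give the opposite inequality. Ananyan and Hochster, who settled Stillman's problem in \cite{AH2}, showed that $P(h,n)=O(n^{2h+1})$ for fixed $h$ \cite{AH1} and that $P(h,n)\le2^{n+1}(n-2)+4$ \cite{AH3}. The case of four quadrics is solved in \cite{HMMS4}. The work closest to ours is that of Greif, Mantero and McCullough \cite{GMM}, who recently proved $P(3,n)\le\max\{3n+1,4n-10\}$.

Our main result determines the leading term of $P(h,n)$ in all heights beyond these. It involves the golden ratio $\tau=(1+\sqrt5)/2$.

\begin{thm*}
For every $h\ge4$,
\[
\lim_{n\to\infty}\frac{P(h,n)}{n}=2^{h-3}\tau^2=2^{h-4}(3+\sqrt5).
\]
\end{thm*}

The proof also gives $P(3,n)=3n+O(1)$. Thus the optimal bound is asymptotically linear in every height, with slopes
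\[
1,\quad 2,\quad 3,\quad 3+\sqrt5,\quad 2(3+\sqrt5),\quad 4(3+\sqrt5),\quad\dots
\]
For $h\ge4$ the answer to Question~\ref{Q} is therefore negative. Moreover, since the slope is irrational, no polynomial or quasi-polynomial in $n$ agrees with $P(h,n)$ for all large $n$.

Section 2 collects background. Section 3 outlines the proof and splits the theorem into an upper and a lower bound. The upper bound is proved in Section 4 and the lower bound in Sections 5--7. Section 8 lists what remains open.

\section{Background}

\subsection{Preliminaries}

The height of any associated prime of $R/I$ is a lower bound for $\pd(R/I)$. For upper bounds we use a relative form of the small subalgebra argument of \cite{AH1}.

\begin{lem}\label{depth}
Let $\hat R$ be a positively graded polynomial ring, and let $B,Y$ be disjoint sets of its variables. Let $P_1,\dots,P_t$ be homogeneous elements forming a regular sequence modulo $B$, and let $\hat I$ be generated by elements of $K[B,P_1,\dots,P_t]$. Suppose that $Y$ is also a set of variables of $R$, and that a finitely generated graded $R$-module $M$ is a $K[Y]$-direct summand of $\hat R/\hat I$. Then $\pd M\le\dim R-|Y|+t$.
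\end{lem}

\begin{proof}
The ring $\hat R$ is free over the polynomial ring $T=K[B,P_1,\dots,P_t]$, and $\hat R/\hat I=M_0\otimes_T\hat R$ for a $T$-module $M_0$. The Koszul complex on the elements $P_i\otimes1-1\otimes P_i$ resolves $M_0$ by sums of copies of $M_0\otimes_{K[B]}T$. Hence $\hat R/\hat I$ has a resolution of length $t$ by modules on which $Y$ is a regular sequence. So $H^i_{(Y)}(\hat R/\hat I)=0$ for $i<|Y|-t$. The same holds for $M$, which thus has depth at least $|Y|-t$.
\end{proof}

The next fact is a variant of McCoy's theorem on zerodivisors.

\begin{lem}\label{mccoy}
Let $\Omega$ be a module over a commutative $K$-algebra $T$. Let $\rho\in T[t_1,\dots,t_p]$, and let $G\in\Omega[t_1,\dots,t_p]$ have degree at most $d$. If $\rho^nG=0$, then $\rho(t^0)^{n+d}G=0$ for every $t^0\in K^p$. If $\rho$ is a linear form in the $t_i$, then $G$ is killed by the $(n+d)$-th power of the ideal of coefficients of $\rho$.
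\end{lem}

\begin{proof}
By induction, $\rho^{n+i}$ kills all derivatives of $G$ of order $i$. Evaluate at $t^0$ and use Taylor's formula. The last assertion follows by polarization.
\end{proof}

\subsection{Strong families of quadrics}

If every nontrivial linear combination of $t$ quadrics has rank greater than $2t$, then these quadrics form a regular sequence \cite{AH3}. We also need Castelnuovo's bound: a homogeneous prime of height $h$ without linear forms contains at most $\binom{h+1}2$ independent quadrics (see \cite{CDS}).

In Section 4 we work with a sequence of ideals and pass freely to subsequences. There ``bounded'' and $O(1)$ refer to this sequence. A family consisting of a fixed number of quadrics is \emph{strong} if the least rank of a nontrivial combination tends to infinity. A strong family is eventually a regular sequence, and it stays strong modulo boundedly many linear forms. After passing to a subsequence, a space of quadrics of bounded dimension has a basis made of quadrics of bounded rank and a strong family. To find one, split off elements of bounded rank one at a time.

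\subsection{Kronecker representations}

A $k$-Kronecker representation of dimension $(n,N)$ is a $k$-tuple of linear maps $K^n\to K^N$. By Kac's theorem \cite{Kac}, an indecomposable one satisfies $n^2+N^2-knN\le1$, and it is determined by $(n,N)$ when equality holds.

For $k=2$, the indecomposables with $N>n$ thus have dimension $(d,d+1)$. For $k=3$, an indecomposable with $N>\tau^2n>0$ satisfies $(N-\tau^2n)(N-\tau^{-2}n)=1$, whence
\begin{equation}\label{kac}
N-\tau^2n<\frac1{\sqrt5\,n}<\frac12 .
\end{equation}
In particular, for $\epsilon>0$ only finitely many have $N>(\tau^2+\epsilon)n$.

\section{Main results}

\subsection{The method of proof}

Suppose that a minimal prime of $I$ of height $h$ contains exactly $k$ independent linear forms $x_1,\dots,x_k$. All but boundedly many generators of $I$ then have the form $\sum x_ja_j$, and their coefficients form a $k$-Kronecker representation. At most $h-k$ further generators have large rank. As in \cite{AH3}, each of these at most doubles the number of relevant variables.

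The new point is that summands of the representation with too many variables per equation are rigid, and their variables cannot all be doubled. The extremal case turns out to be $k=3$, with $\tau^2n$ variables doubled $h-3$ times.

For the lower bound we construct an algebra $S$ of this shape over $K[x]=K[x_1,x_2,x_3]$. We look for a $K[x]$-module $M$ such that $M\otimes_{K[x]}S$ has a socle element. By duality this is a problem about $K[x]$-linear maps out of $S$. We show that such maps behave like differential operators of bounded order, first in the coefficient variables and then in all the others. Finally, we show that $M$ can be encoded by a negligible number of quadrics in the ideal $(x)$.

\subsection{The two bounds}

The main theorem is the conjunction of the following statements.

\begin{thm}\label{upper}
For $h\ge4$ one has $\limsup_nP(h,n)/n\le2^{h-3}\tau^2$.
\end{thm}

\begin{thm}\label{lower}
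For $h\ge4$ one has $\liminf_nP(h,n)/n\ge2^{h-3}\tau^2$.
\end{thm}

\section{Bounding the projective dimension from above}

Fix $\epsilon>0$ and put $\sigma=2^{h-3}(\tau^2+\epsilon)$. Take a sequence of ideals $I$ of height $h$ with $n\to\infty$. It suffices to prove $\pd(R/I)\le\sigma n+O(1)$ along a subsequence.

\subsection{A standard form}

Let $x_1,\dots,x_k$ be a basis of the linear forms in a minimal prime of $I$ of height $h$. Let $J$ be generated by $W=I_2\cap(x)$. By Castelnuovo's bound, $W$ has bounded codimension in $I_2$. Choose a basis of a complement, made of quadrics of bounded rank and a strong family $Q_1,\dots,Q_c$. The $x_j$, any one of the basis quadrics of bounded rank, and the $Q_l$ form a regular sequence. Hence $c\le h-k$, and equality forces $I=J+(Q_1,\dots,Q_c)$. Put $\rho=\sigma/2^c$. Then $\rho\ge k$, unless $1\le k\le3$ and $c=h-k$.

Write $w=\sum x_j\mu_j(w)$ with linear maps $\mu_j\colon W\to R_1$. If $k=2$, add to $W$ a basis vector with $(\mu_1,\mu_2)=(x_2,-x_1)$. Let $E$ be spanned by the $x_j$, the images of the $\mu_j$, and the variables of the basis quadrics of bounded rank. Decompose the representation $(\mu_j\colon W\to E)$ into indecomposables.

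If $\rho\ge k$, we call no summand special. Otherwise the \emph{special} summands are those of dimension
\begin{itemize}
\item $(1,1)$, if $k=1$;
\item $(d,d+1)$ with $1\le d\le11$, if $k=2$;
\item $(n',N')$ with $N'>\rho n'>0$, if $k=3$.
\end{itemize}
There are finitely many special types, of dimensions $(n_i,N_i)$, say. Every other summand has $N'\le\rho n'$, apart from boundedly many of dimension $(0,1)$.

\begin{dfn}
A \emph{standard form of level $j$} is a decomposition $R_1=F\oplus A\oplus Y$ with the following properties. The space $F$ contains $x_1,\dots,x_k$. The space $A$ has a basis $a_{i\alpha v}$, where $i$ is a special type, $\alpha\le N_i$ and $v\le m_i$. The ideal $I$ is generated by
\begin{enumerate}
\item quadrics in $K[F]$;
\item the equations $\sum_\alpha\mu_{iw\alpha}(x)a_{i\alpha v}$, for $w\le n_i$ and $v\le m_i$, of $m_i$ copies of each type $i$;
\item quadrics $Q_1,\dots,Q_c$, of which the first $j$ lie in $K[F]+(A)$.
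\end{enumerate}
Finally,
\begin{equation}\label{budget}
\dim F\le2^j\rho\Bigl(n-\sum n_im_i\Bigr)+O(1).
\end{equation}
\end{dfn}

We obtain a standard form of level $0$ with $F\oplus A=E$. Put in $F$ the non-special summands, together with the boundedly many special ones needed to express the $x_j$ and the quadrics of bounded rank. We now describe two operations.

\smallskip
(a) Suppose that $Q_{j+1},\dots,Q_c$ are not strong modulo $F+A$. We may assume that $Q_{j+1}$ has bounded rank modulo $F+A$. Add to $F$ the $Y$-coefficients in $Q_{j+1}$ of the variables of $F$, and the boundedly many variables of the part of $Q_{j+1}$ in $K[Y]$. The new space has dimension at most $2\dim F+O(1)$, so we get a standard form of level $j+1$.

\smallskip
(b) For $l\le j$ write $Q_l=q_l+\sum_{i,\alpha}a_{i\alpha}\cdot w_{li\alpha}$. Here $q_l\in K[F]$, $a_{i\alpha}=(a_{i\alpha v})_v$, and $w_{li\alpha}$ is a vector of $m_i$ linear forms. Suppose that, for some $i$ with $m_i>0$, the entries of a nontrivial combination of the $w_{li\alpha}$ span a space of bounded dimension modulo $F+A$. Add to $F$ all the $a_{i\alpha v}$ and the $Y$-components of the entries of the $w_{li\alpha}$. This removes the type $i$, and $\dim F$ grows by at most $((j+1)N_i-1)m_i+O(1)$. By the next lemma, \eqref{budget} is preserved, with one exception.

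\begin{lem}\label{numerics}
For $j\ge1$ one has $(j+1)N_i-1\le2^j\rho n_i$, unless $k=2$ and $j=n_i=1$.
\end{lem}

\begin{proof}
We have $\rho>2^{k-3}\tau^2$. For $k=3$, use \eqref{kac} if $j=1$, and $3(j+1)\le2^j\tau^2$ if $j\ge2$. For $k=2$ the left side is $(j+1)n_i+j$. This is at most $\frac52n_i$ if $j=1$ and $n_i\ge2$, and at most $(2j+1)n_i\le2^{j-1}\tau^2n_i$ if $j\ge2$. For $k=1$, use $j\le2^{j-2}\tau^2$.
\end{proof}

When neither operation applies, we realize $R/I$ as a ring of invariants, and hence as a direct summand, in the manner of \cite{HR}.

\begin{prop}\label{terminal}
If neither \textup{(a)} nor \textup{(b)} applies, then $\pd(R/I)\le\sigma n+O(1)$.
\end{prop}

\begin{proof}
Embed $R$ in $\hat R=K[F,g,a',Y]$ by $a_{i\alpha v}=\sum_{\beta\le N_i}g_{i\alpha\beta}a'_{i\beta v}$. Let $\hat I$ be generated by $I$ and the elements $\sum_\alpha\mu_{iw\alpha}(x)g_{i\alpha\beta}$. The group $\prod GL_{N_i}$ acts on the indices $\beta$. By the first fundamental theorem of invariant theory, its ring of invariants is $R$, and the vectors $(a'_{i\beta v})_\beta$ generate the covariants of their type. The Reynolds operator then shows that the invariants of $\hat I$ are $I$, and that $R/I$ is an $R$-direct summand of $\hat R/\hat I$.

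Give $g,a'$ degree $1$ and $F,Y$ degree $2$. The ideal $\hat I$ is generated by polynomials in $F$, $g$, and the boundedly many elements
\[
a'_{i\beta}\cdot w_{li\alpha}\quad(l\le j,\ m_i>0),\qquad Q_{j+1},\dots,Q_c .
\]
Modulo $F$ and $g$, the former are bilinear in $a'$ and $Y$, and the latter are quadrics in $Y$. Together they are strong, because neither operation applies. Lemma~\ref{depth} gives $\pd(R/I)\le\dim F+\dim A+O(1)$. Now use \eqref{budget} and $N_i\le3n_i\le\sigma n_i$.
\end{proof}

\subsection{The exceptional case}

\begin{prop}\label{exception}
Let $k=2$ and $c=h-2$. Suppose that \textup{(a)} has been applied once to the initial standard form and does not apply again. Then either $\pd(R/I)\le4n+O(1)$, or there is a standard form of level $1$ with $A=0$.
\end{prop}

\begin{proof}
Write $R_1=E\oplus Y_0$, and let $Z\subset Y_0$ be the space added by (a). Let $f$ be the number of variables in the non-special summands. Then $\dim Z\le f+O(1)$ and
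\begin{equation}\label{count}
\tfrac{12}{13}f+\textstyle\sum_{d\le11}dm_d\le n+O(1).
\end{equation}
Put $M=(x)/(J+(x)(Q))$. Since $x,Q$ is a regular sequence, there is an exact sequence $0\to M\to R/I\to R/(x,Q)\to0$. So it is enough to bound $\pd M$.

\emph{Step 1: a larger ring.} Let $\mathcal E$ be the $K[s,t]$-module generated by $E$ in degree $0$, with relations $s\mu_1(w)+t\mu_2(w)$. Then $(x)/J=(\Sym\mathcal E)_1\otimes K[Y_0]$, where the subscript refers to the grading of $K[s,t]$-modules.

Substitute $\mu_1(w)=t\lambda_w$ and $\mu_2(w)=-s\lambda_w$. Impose on the new generators $\lambda_w$ the linear dependencies among the $\mu_j(w)$. For a module without free summands, generated in one degree $\le0$, this does not change the symmetric algebra in positive degrees. Indeed, this is clear from monomial bases when the $\mu_j(w)$ are independent, and the general case follows by imposing the dependencies on both sides.

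This substitution is the reflection functor of \cite{BGP}. It takes a block $(n',N')$ to a block $(2n'-N',n')$. Apply it twelve times, setting aside the free summands as they appear. These are generated in negative degrees, so the symmetric algebra still does not change in positive degrees. We conclude that $M$ is a graded component of
\[
K[s,t,\lambda_1,\dots,\lambda_{11},F',Y_0]\big/\bigl(Q_1,\dots,Q_c,\ \text{relations in }K[s,t,F']\bigr).
\]
Here $\lambda_d$ is a vector of variables, the special variables of type $(d,d+1)$ are the entries of the $s^it^{d-i}\lambda_d$, and the non-special variables lie in $K[s,t]_{12}\cdot F'$. Everything is homogeneous if $s,t,F'$ have degree $1$, $\lambda_d$ has degree $13-d$, and $Y_0$ has degree $13$.

\emph{Step 2: the shape of $Q_1$.} For $1\le i\le12$, consider the terms of $Q_1$ that have degree $i$ in $s,t$ and do not involve $F'$. Up to terms involving boundedly many linear forms, their sum is $\sum gP_g$. Here $g$ runs over a basis of a subspace $\mathfrak a_i\subset K[s,t]_i$, and the $P_g$ are a strong family of quadrics. Let $\mathfrak a$ be the ideal generated by the $\mathfrak a_i$.

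The rank of a quadric is at least that of its component of top weighted degree. So strong families of different weighted degrees are jointly strong. When we apply Lemma~\ref{depth}, the set $B$ will tacitly include the boundedly many linear forms just mentioned.

Suppose first that $\mathfrak a\supset(s,t)^{12}$. The terms of positive degree not yet considered lie in $\mathfrak a\cdot(s,t,F')$. Taking $B=\{s,t,F'\}$, we get $Q_1\in K[B]+\sum gP'_g$ with $P'_g\equiv P_g$ modulo $B$. Apply Lemma~\ref{depth} to the $P_g'$ and $Q_2,\dots,Q_c$. It gives $\pd M\le\dim E+O(1)\le2n+O(1)$.

Otherwise $\dim\mathfrak a_d\le d$ for all $d$. Hence the $Y_0$-coefficients in $Q_1$ of the variables of type $(d,d+1)$ span at most $dm_d+O(1)$ dimensions. Let $e$ be the dimension of this span for $d=1$, taken modulo $Z$. If $\mathfrak a_1=0$, then $e$ is bounded.

If $\mathfrak a_1\ne0$, we may assume $\mathfrak a_1=Kt$. Then $\mathfrak a\subset(t)$, because $\mathfrak a\not\supset(s,t)^{12}$. A term involving $\lambda_1$ but not $F'$ has degree at most $12$ in $s,t$. Also, modulo $t$, each non-special variable is paired in $Q_1$ with just one linear form in $\lambda_1$. Let $C$ be the span of these at most $f$ forms. Then
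\[
Q_1\in K[B]+tP,\qquad B=\{s,t,F',\lambda_2,\dots,\lambda_{11},C,Z\},
\]
where $P\equiv P_t$ modulo $B$, and $P_t$ is bilinear in $\lambda_1$ and $Y_0$. If $P_t$ is strong modulo $C+Z$, Lemma~\ref{depth} gives $\pd M\le\dim E+\dim Z+O(1)\le4n+O(1)$. If it is not, then $e\le f+O(1)$.

\emph{Step 3: counting.} In all remaining cases $e\le\min\{m_1,f\}+O(1)\le0.6m_1+0.4f+O(1)$. Let $F$ be spanned by $E$, $Z$, and the $Y_0$-coefficients in $Q_1$ of all variables of $E$. By \eqref{count},
\[
\dim F\le2f+2m_1+e+\sum_{d\ge2}(2d+1)m_d+O(1)\le2.6\,n+O(1).
\]
Since $2.6<2\rho$, this is a standard form of level $1$ with $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Apply (a) whenever possible. If it is not possible and we are in the situation of Proposition~\ref{exception}, that proposition either proves the bound or removes all special types. Otherwise apply (b) if possible. After boundedly many steps Proposition~\ref{terminal} applies.
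\end{proof}

\begin{rmk}
For $h=3$, run the same proof with $\sigma=3$. Special summands occur only for $(k,\rho)=(2,3/2)$ and $(1,3/4)$, and the inequality of Lemma~\ref{numerics} holds without exception. Together with the examples of \cite{McC}, this gives $P(3,n)=3n+O(1)$.
\end{rmk}

\section{Quadrics from vector bundles on the plane}

Fix $c=h-3\ge1$ and $r\ge2$, and put $\kappa=3^rc$. The construction has three more parameters: an integer $L\ge2$, the dimension of a vector space $U$, and an integer $m$. We always take $m$ large with respect to the other two. In Sections 5 and 6, \emph{bounded} means bounded independently of these three parameters.

\subsection{Seven subspaces}

Let $B$ be a vector space of dimension greater than $36\kappa$. Let $B_0=B_1\oplus\dots\oplus B_8$, with $\dim B_i=\kappa$ for $1\le i\le7$ and $\dim B_8=29\kappa$. Put $U=B\oplus B\oplus B_0$.

In $B\oplus B$, let $U_1',\dots,U_5'$ be the two summands, the diagonal, and the graphs of two generators of the algebra $\End B$. Only scalars preserve these five subspaces (cf.\ \cite{Bre}). Choose a surjection $\pi\colon B\to B_0$, and put
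\[
U_6'=\{(b,0,\pi b)\},\qquad U_7'=\{(0,b,\pi b)\},\qquad U_i=U_i'\oplus B_i\quad(1\le i\le7).
\]

Call $N\subset U$ \emph{good} if $\dim N=36\kappa$, each $N\cap U_i$ has dimension $\kappa$, and every linear map $U\to U/N$ taking each $U_i$ into $(U_i+N)/N$ is a multiple of the projection. The subspace $B_0$ is good. Indeed, after subtracting a multiple of the projection, such a map kills $B\oplus B$. Then $U_6'$ and $U_7'$ force it to kill $B_0$.

Choose general maps $p_1,\dots,p_7\colon\PP^1\to\PP^2$ of degree $L$. They are birational onto distinct curves, and the seven points $p_i(t)$ are distinct for every $t$. Put $V=U\otimes H^0(\OO_{\PP^1}(m))$, and define a vector bundle $G_0$ on $\PP^2$ by
\begin{equation}\label{G0}
0\to G_0\to V\otimes\OO(7)\to\bigoplus_i(U/U_i)\otimes p_{i*}\OO_{\PP^1}(m+7L)\to0 .
\end{equation}
Sextics separate seven points. So for large $m$ the right-hand map, twisted by $\OO(-1)$, is onto on sections. Hence \eqref{G0} is exact and $G_0$ is $0$-regular.

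We have $A_0:=H^0(G_0)=H^0(\mathcal A_0(m))$ for a bundle $\mathcal A_0$ on $\PP^1$. Its fibre at $t$ consists of the $U$-valued septics $a$ with $a(p_i(t))\in U_i$ for all $i$. We split bundles on $\PP^1$ into line bundles and use the resulting \emph{monomial bases} $1,T,T^2,\dots$ of their sections.

\begin{lem}\label{zeta}
There are $\zeta_1,\dots,\zeta_\kappa\in A_0$, involving only the first and last monomials of each summand, with the following property. Their $36\kappa$ coefficients in $V$ have independent values at every $t\in\PP^1$, and for general $t$ these values span a good subspace. This property is open in $A_0^\kappa$.
\end{lem}

\begin{proof}
In a basis of septics adapted to the seven points, a fibre of $\mathcal A_0^\kappa$ is $\prod U_i^\kappa\times U^{29\kappa}$. The dependent tuples have codimension at least two. The tuples spanning a good subspace form an open set by semicontinuity, and this set is nonempty because $B_0$ is good. The permitted sections generate every fibre, so a general one works.
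\end{proof}

\subsection{Reflections}

We use the recursion that defines the Fibonacci bundles \cite{Bra}. Let $G_{i+1}$ be the cokernel of $H^0(G_i)\otimes\OO(-1)\to H^0(G_i(1))\otimes\OO$ on the dual plane. It is a $0$-regular bundle whose fibre at $u$ is $H^0(G_i(1)|_{u^\perp})$. The space $A_{i+1}:=H^0(G_{i+1})=H^0(G_i(1))$ is spanned by the products of $A_i$ with the three coordinates. From now on put $n_i=\dim A_i$. Then
\begin{equation}\label{fib}
n_1\ge n_0\ge m\dim U,\qquad n_{i+1}=3n_i-n_{i-1}.
\end{equation}

Let $X=\{(u_0,\dots,u_r)\in(\PP^2)^{r+1}:u_i\cdot u_{i+1}=0\}$. Write $H_i$ for the hyperplane classes, and put $H=H_0+\dots+H_{r-1}$. On $X$, evaluation gives a surjection $G_i\to G_{i-1}(H_{i-1})$. Its kernel is a quotient of $A_{i-1}\otimes\OO(H_i-H_{i-1})$. Composing, we get
\[
G_r\longrightarrow G_0(H)\longrightarrow V\otimes\OO(H+7H_0).
\]
A nonzero vector of $G_i$ at $u_i$ has nonzero value at a general $u_{i-1}\in u_i^\perp$. So $A:=A_r$ is identified with the space of $V$-valued forms $\sum_wu^wA_0$, where $u^w$ runs over the $3^r$ monomials multilinear in $u_0,\dots,u_{r-1}$. In particular $A_i=H^0(\mathcal A_i(m))$, for subsheaves $\mathcal A_i$ of trivial bundles on $\PP^1$ that do not depend on $m$.

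Index the $\zeta$'s by pairs $(s,w)$ with $1\le s\le c$, and put $z_s=\sum_wu^w\zeta_{s,w}\in A$. Let $N\subset V$ be the span of the coefficients of the $\zeta$'s. The elements of $A$ with values in $N$ form a space of bounded dimension. So there is a set $\Sigma$ of boundedly many exponents such that the basis monomials of $A$ with exponent outside $\Sigma$ are independent modulo this space. Among these monomials choose $2c-2$ of least exponent, and call them $a_s',a_s''$ for $2\le s\le c$. Call the others $a_\nu$.

\subsection{The algebra $S$}

A \emph{block} is a vector of new variables indexed by the $\nu$'s. Let $\mathcal B_1=\{w_1\}$ consist of one block. For $s\ge2$, let $\mathcal B_s$ consist of $\mathcal B_{s-1}$, a new block $b^s$ for each $b\in\mathcal B_{s-1}$, and a new block $w_s$. Add single variables $\gamma_s,\gamma_s'$ for $2\le s\le c$. Write $y$ for all these variables together.

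Regard $A$ as a space of variables $a$. Put $Q_s=z_s(y)+Q_s'$, where $Q_1'=0$ and
\begin{align*}
z_1(y)&=z_1+\sum_\nu a_\nu w_{1\nu}+\sum_{s\ge2}(a_s'\gamma_s+a_s''\gamma_s'),\\
z_s(y)&=z_s+\sum_\nu a_\nu w_{s\nu},\qquad Q_s'=\sum_{b\in\mathcal B_{s-1}}b\cdot b^s-\gamma_s\gamma_s'\qquad(s\ge2).
\end{align*}
Let $J\subset(x_1,x_2,x_3)$ be generated by the $n_{r-1}$ bilinear forms in $x$ and $a$ that present $G_r$. Define
\[
S=K[x,a,y]/(J,Q_1,\dots,Q_c),
\]
graded by degree in $x$. Since $|\mathcal B_c|=2^c-1$, there are $2^cn_r-O(1)$ variables $a,y$ as $m\to\infty$.

We next construct a ring to which $S$ maps. Let $(\Lambda,\m)$ be the localization at the origin of the domain $K[y]/(Q_2',\dots,Q_c')$, and let $\FF$ be its fraction field. Bars denote images in $\Lambda$. Write $z_s(\bar y)=\sum_wu^w\bar\zeta_{s,w}$, with $\bar\zeta_{s,w}\in A_0\otimes\Lambda$ congruent to $\zeta_{s,w}$ modulo $\m$. The coefficients of the $\bar\zeta$'s span a free summand $\bar N\subset V\otimes\Lambda$. Over $\FF$ they have the property of Lemma~\ref{zeta}. Let $Z=\bar N^\perp$, and put
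\[
\ell(\alpha)=\lambda(\alpha(u))\qquad(\alpha\in A,\ \lambda\in Z,\ u\in X).
\]
Then $\ell(z_s(\bar y))=0$, while the $\ell(a_\nu),\ell(a'_s),\ell(a_s'')$ are linearly independent modulo $\m$.

Let $\Gamma_j$ be the graded $\Lambda[x]$-module, with $x=u_r$, defined as follows. Its part of degree $i$ consists of the elements $F$ of $H^0(X,\OO(j(H+7H_0)+iH_r))\otimes\Sym^jZ^*$ that satisfy, over $\FF$,
\begin{equation}\label{van}
\partial_\lambda F=0\ \text{ on }\{u_0=p_l(t)\}\quad\text{whenever }\lambda=\xi\circ\ev_t,\ \ \xi\perp U_l+\bar N(t),
\end{equation}
for all $t\in K$ and $l\le7$. The sum of the $\Gamma_j$ is a ring, and it contains $\ell(A)$ by \eqref{G0}. Thus $a\mapsto\ell(a)$ and $y\mapsto\bar y$ define a homomorphism
\begin{equation}\label{std}
S\longrightarrow\textstyle\bigoplus_j\Gamma_j .
\end{equation}

\subsection{Rigidity of the coefficient variables}

A polynomial has \emph{degree less than $k$ along} a subspace if any $k$ derivatives in directions from that subspace kill it.

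\begin{lem}\label{inner}
Let $0\le d<L$, $j\le j'\le2L$ and $k=\binom{d+2}2$. Let $F\colon\Sym^jG_0\to\OO(7j+d)\otimes\Sym^{j'}Z^*$ be a map over $\FF$ satisfying \eqref{van}. Then $F$ is given by a polynomial $F(u_0,\beta,\lambda)$ in $\beta\in V$, and this polynomial has degree at most $3k$ along $\ker\lambda$.
\end{lem}

\begin{proof}
For a globally generated bundle $\mathcal N$, duality gives
\[
\Ext^1(p_{i*}\OO(m')\otimes\mathcal N,\OO(n))=\Hom(p_i^*\mathcal N(m'),\OO_{\PP^1}((n+3)L-2)),
\]
which vanishes for $m'>(n+3)L$. Applying this to \eqref{G0}, one tensor factor at a time, we extend $F$ to $\Sym^j(V\otimes\OO(7))$. So $F$ is a polynomial, of degree $d$ in $u_0$.

Choose general $t_1,\dots,t_{j'}\in K$. Polarize $F$ in $\lambda$ and evaluate it on $\lambda_l=\xi_l\circ\ev_{t_l}$, where $\xi_l\perp\bar N(t_l)$. Take the vectors $\beta_l=\beta(t_l)\in U$ as part of a coordinate system on $V$. Consider the component $F^\circ$ of degree $j_l$ in $\beta_l$, for $l=1,\dots,j'$.

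At $p_i(t_l)$, the image of the fibre of $G_0$ in $V$ is $\{\beta:\beta_l\in U_i\}$. So $F^\circ$ vanishes at this point if $\beta_l\in U_i$ and $\xi_l\perp U_i$. The curves $p_i(\PP^1)$ have degree $L>d$, so no curve of degree $d$ contains $k$ points $p_{i_l}(t_l)$ with distinct indices $l$. Therefore
\begin{equation}\label{kpts}
F^\circ=0\quad\text{if, for $k$ values of $l$, there is $i_l$ with $\beta_l\in U_{i_l}$ and $\xi_l\perp U_{i_l}$.}
\end{equation}

Since $\bar N(t_l)$ is good, the spaces $U_i\otimes(U_i+\bar N(t_l))^\perp$ span the kernel of the pairing $U\otimes\bar N(t_l)^\perp\to\FF$. In particular their second factors span $\bar N(t_l)^\perp$. If $F^\circ\ne0$, then \eqref{kpts} shows that fewer than $k$ of the $j_l$ are zero. As $\sum j_l\le j'$, fewer than $k$ of them exceed one.

Now suppose that $\xi_l(\beta_l)=0$ for $3k$ indices $l$. At least $k$ of these have $j_l=1$, and $F^\circ$ is linear in the corresponding tensors $\beta_l\otimes\xi_l$. So $F^\circ$ vanishes by \eqref{kpts}. This holds for each component, and hence for $F$.

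The $\xi\circ\ev_t$, with $t$ general and $\xi\perp\bar N(t)$, span $Z$, because $\bar N\otimes\OO$ is a subbundle of $U\otimes\OO(m)$. For general $\beta$, the sheaf $(\bar N+\FF\beta)\otimes\OO$ is also a subbundle, so those $\xi\circ\ev_t$ that kill $\beta$ span $Z\cap\beta^\perp$. Thus $F$ has degree less than $3k$ along $Z\cap\beta^\perp$. If $j>3k$, it follows that $\lambda(\beta)^{j-3k}$ divides $F$, which proves the claim. If $j\le3k$, there is nothing to prove.
\end{proof}

Parametrize $X$ by $u_{i+1}=u_i\times v_{i+1}$, and write $v=(u_0,v_1,\dots,v_r)$. Sections on $X$ become polynomials in $v$.

\begin{prop}\label{rigid}
Let $f$ be a $K[x]$-linear map of degree zero to $\Gamma_L$, defined on the part of $K[x,a]/J$ of degree $L-e$ in $a$. Put $F(\alpha)=f(\alpha^{L-e})$. If $e<0$, then $F=0$. If $e\ge0$ and $L$ is large in terms of $e$, then
\[
F=\ell(\alpha)^{L-e-k}F',
\]
where $F'$ is a polynomial over $\Lambda$ in $\alpha,v,\lambda$. Both $k$ and the degree of $F'$ are bounded in terms of $e$.
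\end{prop}

\begin{proof}
Work over $\FF$. Consider more generally maps
\[
F\colon\Sym^jG_r\to\OO(j'(H+7H_0))\otimes\Sym^{j'}Z^*
\]
on $X$ satisfying \eqref{van}. The kernel $\mathcal K$ of $G_r\to G_0(H)$ is filtered by quotients of sums of the line bundles
\[
\mathcal L_i=\OO\Bigl(H_i-H_{i-1}+\sum_{i\le l<r}H_l\Bigr),\qquad1\le i\le r.
\]
Refine the $\mathcal K$-adic filtration of $\Sym G_r$ accordingly. Each graded piece is a quotient of a sum of copies of $\mathcal L\otimes\Sym(G_0(H))$, where $\mathcal L$ is a product of some number $n$ of the $\mathcal L_i$.

A dense subset of $X$ is covered by rational curves on which $u_0$ is constant and $\deg H_i=4^i$ for $i\ge1$. On these curves $\deg\mathcal L_i>\deg H>0$. A nonzero $F$ induces a nonzero map on a last graded piece. Restricting that map to a general such curve gives $n\le(j'-j)\deg H$. This proves the first assertion. It also bounds the number of terms of the filtration on which our $F$ is nonzero.

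Push the induced map forward to the $u_0$-plane. The line bundle $\mathcal L^{-1}((j'-j+n)(H+7H_0))$ has a locally free direct image, by homogeneity under $GL_3$. This image embeds in a sum of copies of $\OO(d)$, with $d$ bounded in terms of $j'-j$. So Lemma~\ref{inner} applies. It shows that the induced map is killed by all products of a bounded number of the operators
\[
\nabla=\ell(a)\partial_{a'}-\ell(a')\partial_a\qquad(a,a'\in A).
\]
Each $\nabla$ replaces $(j,j')$ by $(j-1,j'+1)$. It preserves \eqref{van}, and it preserves vanishing on a term of the filtration. Repeating the argument boundedly many times, we find a bounded $k$ such that $F$ has degree less than $k$ along $\ker\ell$.

Hence $\ell(\alpha)^{L-e-k}$ divides $F$ over $\FF(v,\lambda)$. The coefficients of $\ell(\alpha)$ vanish simultaneously only where some $u_i$ is zero, or where $\lambda$ kills the image of the fibre of $G_0$. These loci have codimension at least two, so the quotient $F'$ is a polynomial over $\FF$. Since $\ell\not\equiv0$ modulo $\m$, its coefficients lie in $\Lambda$. By homogeneity, $F'$ has degree $k$ in $\alpha$, and in $v,\lambda$ it has the degree of $\ell^{e+k}$.
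\end{proof}

\section{Doubling the number of variables}

Let $D$ be the following truncation of the $K[x]$-module $S$. Its generators are the monomials of degree at most $L+1$ in $a$ and at most $L$ in $y$. Its relations are those monomial multiples of the equations of $S$ that involve only these generators.

\begin{prop}\label{nil}
There are integers $k_0\le L$, depending only on $c$ and $r$, with the following property. For every $U$ and all large $m$, each $f\in\Hom_{K[x]}(D,\Gamma_L)_0$ kills the monomials of degree $L+1$ in $a$, and
\[
f(\alpha^Ly^q)\equiv0\pmod\m\qquad\text{for all }\alpha\in A\text{ and }|q|=k_0 .
\]
\end{prop}

The proof occupies this section. Congruences modulo $\m$ refer to the coefficients of polynomials in $v,\lambda$.

\subsection{Two tools}

\begin{lem}\label{contract}
Let $\Omega$ be a module over $\Lambda[\delta_0,\delta_1,\dots,\delta_p]$. Let $z\in A\otimes\Lambda$ satisfy $\ell(z)=0$, and let $\alpha_1,\dots,\alpha_p\in A$ be such that the $\ell(\alpha_i)$ are independent modulo $\m$. Put $\Delta=\delta_0\partial_z+\sum\delta_i\partial_{\alpha_i}$. Let $F=\ell(\alpha)^nF'$, where $F'\in\Omega[\alpha,v,\lambda]$ has degree at most $d$. If $n\ge l\ge1$ and $\Delta^lF=0$, then $(\delta_1,\dots,\delta_p)^kF=0$, with $k$ depending only on $d,l,r$.
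\end{lem}

\begin{proof}
The polynomial $\ell=\ell(\alpha)$ has a unit coefficient. So it is a nonzerodivisor, and we may invert it. Put $\rho=\Delta\ell=\sum\ell(\alpha_i)\delta_i$.

Let $l=1$. Then $0=\Delta^{d+1}(\ell^{-n}F)$ is a nonzero scalar times $\rho^{d+1}\ell^{-n-d-1}F$. Hence $\rho^{d+1}F'=0$. By Lemma~\ref{mccoy} and polarization in $\lambda$, for each $K$-point $v^0$ the polynomial $F'$ is killed by the $(2d+1)$-th power of the ideal of coefficients of $\rho(v^0,\lambda)$. A bounded set of points $v^0$ determines all polynomials in $v$ of the degree of $\ell$. By the independence hypothesis, the corresponding ideals add up to $(\delta_1,\dots,\delta_p)$. This settles the case $l=1$.

In general, $\Delta^{l-1}F$ is $\ell^{n-l+1}$ times a polynomial of bounded degree. Apply the case $l=1$ to it and use induction.
\end{proof}

Apply the lemma to the universal graded module in which $\Delta^lF=0$, and then set $\delta_0=1$. We obtain the following statement, valid without the hypothesis $\Delta^lF=0$.
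\begin{equation}\label{univ}
\parbox{0.83\textwidth}{For $|q|=k$, each coefficient of $\delta^qF$ is a combination of coefficients of $\Delta^lF$, with multipliers in $\Lambda[\delta]$ of degree at most $k$.}
\end{equation}

The completion of $\Lambda$ has a topological basis consisting of the monomials in $\bar y$ not divisible by any $\bar\gamma_s\bar\gamma_s'$. Let $\eta$ be variables dual to $y$. We treat all choices of $(L,U,m,f)$ at once, as follows. A \emph{series} assigns to each choice a power series in $\bar y,\eta$, with coefficients in a vector space depending on the choice. Each block and each single variable has its own degree in $\bar y$ and in $\eta$. We identify two series if each multihomogeneous component agrees for all choices with $L$ sufficiently large. Every operation below computes a given component from finitely many components, so it respects this identification. The commuting operators $\bar y$, $\delta=\partial_\eta$ and $y=\bar y+\delta$ act on series.

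Order the variables as follows. First comes $w_1$. Then, for $s=2,\dots,c$ in turn, come the blocks $b^s$ in the \emph{reverse} order of the $b\in\mathcal B_{s-1}$, then $\gamma_s,\gamma_s'$, and then $w_s$. For a block $b$, let $I_b\subset\Lambda$ be generated by the variables preceding $b$. The power $I_b^n$ is spanned by the basis monomials of degree at least $n$ in these variables.

\begin{dfn}
A series $G$ is \emph{controlled in $b$} if for every $n$ there is $k$ such that $(\delta_b)^kG\equiv0$ modulo $I_b^n$.
\end{dfn}

\begin{lem}\label{transform}
Let $G$ be controlled in an initial segment of the blocks that contains $b$. Put $T_b=\exp(-\partial_{\bar b}\cdot\delta_b)$. Then $T_b^{\pm1}G$ are defined. They are controlled in the same blocks, with bounds depending only on those of $G$. Moreover $T_b\,b_\nu=\bar b_\nu T_b$ on such series.
\end{lem}

\begin{proof}
The operator $\partial_{\bar b}\cdot\delta_b$ does not change the degree in the variables preceding $b$. When that degree is less than $n$, only a number of terms of the exponential bounded in terms of $n$ contribute. So the degrees in $\bar b$ and $\eta_b$ change by an amount bounded in terms of $n$, and the other degrees do not change. This proves the first two claims. The last follows from $T_b\bar b_\nu=(\bar b_\nu-\delta_{b\nu})T_b$.
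\end{proof}

\subsection{Proof of Proposition~\ref{nil}}

Extend $f$ linearly over $\Lambda$. For $e\ge-1$ define the series
\[
F_e=\sum_{|q|\le L}f\Bigl(\frac{\alpha^{L-e}}{(L-e)!}(y-\bar y)^q\Bigr)\frac{\eta^q}{q!}.
\]
By Proposition~\ref{rigid}, $F_{-1}=0$, and each $F_e$ has the form required in Lemma~\ref{contract}. Let $\Delta_s$ be the derivative in $\alpha$ in the direction $z_s(\bar y+\delta)$. It too has the form required there, with $z=z_s(\bar y)$ and $\delta_0=1$. The relation $Q_s=0$ says that $\Delta_sF_e=-Q_s'(y)F_{e+1}$. Hence
\begin{equation}\label{rel}
Q_s'(y)^{e+1}F_e=0,\qquad\Delta_s^lF_e=\pm Q_s'(y)^lF_{e+l}.
\end{equation}
We show by induction on the blocks that all the $F_e$ are controlled in every block.

\emph{The block $w_1$.} Here $\Delta_1F_e=0$. By \eqref{univ}, $F_e$ is killed by a power of the ideal generated by the $\delta_{w_1}$, $\delta_{\gamma_s}$ and $\delta_{\gamma_s'}$.

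\emph{A block $b^s$.} Put
\[
\Theta=\sum_{g\in\mathcal B_{s-1}}\bigl(g\cdot\delta_{g^s}+\delta_g\cdot\bar g^s\bigr).
\]
Since $Q_s'(\bar y)=0$, the difference $Q_s'(y)-\Theta$ lies in $(\delta_{\gamma_s},\delta_{\gamma_s'})$. By \eqref{rel} and the first case, a power of $\Theta$ kills $F_e$.

Let $G$ be obtained from $F_e$ by applying $T_g$ for all $g\in\mathcal B_{s-1}$ after $b$. It is killed by a power of the operator $\Theta'$ obtained from $\Theta$ by replacing these $g$ by $\bar g$. Fix $n$. Work modulo the basis monomials that have degree at least $n$ in the variables preceding $b^s$ \emph{other than $\bar b$}. Then each of the following sets of operators generates an ideal some power of which kills $G$:
\begin{itemize}
\item $\bar g$, for $g\in\mathcal B_{s-1}$ different from $b$;
\item $\bar g^s$ for $g$ after $b$, because then $g^s$ precedes $b^s$;
\item $\delta_g$ for $g$ equal to or before $b$, because $G$ is controlled in $g$.
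\end{itemize}
Every term of $\Theta'-\bar b\cdot\delta_{b^s}$ contains one of these operators. So a power of $\bar b\cdot\delta_{b^s}$ kills $G$. Apply Lemma~\ref{mccoy} to the components of degree less than $n$ in $\bar b$. It shows that $G$ is controlled in $b^s$. By Lemma~\ref{transform}, so is $F_e$.

\emph{A block $w_s$ with $s\ge2$.} By \eqref{univ} and \eqref{rel}, for every $l$ there is $k$ such that
\[
G:=(\delta_{w_s}^qF_e)_{|q|=k}=Q_s'(y)^lG'
\]
for some series $G'$. Both $G$ and $G'$ are controlled in the blocks before $w_s$, and both are killed by a power of $\delta_{\gamma_s}$. The bounds for $G$ are those of $F_e$, so they do not depend on $l$. Given $n$, we must show that $G\equiv0$ modulo $I_{w_s}^n$ when $l$ is large.

In the subring generated by the variables preceding $w_s$, substitute
\[
\bar g^s=\bar\gamma_s\,\check g,\qquad\bar\gamma_s'=\sum_{g\in\mathcal B_{s-1}}\bar g\cdot\check g,
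\]
where the $\check g$ are new blocks. Leave the basis monomials in the remaining variables unchanged. This substitution is injective. It is homogeneous if the $\bar g^s$ and $\bar\gamma_s'$ have weight two, and the $\check g$ and the other variables preceding $w_s$ have weight one. It preserves control in the blocks of $\mathcal B_{s-1}$.

After the substitution $\bar\gamma_s$ is a free variable, so $T_{\gamma_s}$ is defined as well. Let $T$ be the product of $T_{\gamma_s}$ and the $T_g$ for $g\in\mathcal B_{s-1}$. Every term of $Q_s'$ contains $\gamma_s$ or a variable from $\mathcal B_{s-1}$. By Lemma~\ref{transform}, all terms of $TG$ therefore have weight at least $l$. On the other hand, the terms of $G=T^{-1}(TG)$ of weight at most $2n$ are computed from terms of $TG$ whose weight is bounded independently of $l$. So they vanish for large $l$. This completes the induction.

Thus $F_0$ has bounded degree in $\eta$ modulo $\m$. Choose $k_0$ above this bound. The finitely many components of degree $0$ in $\bar y$ and degree $k_0$ in $\eta$ then vanish for all choices with $L$ large. Fix such an $L\ge k_0$. Since $f(\alpha^L(y-\bar y)^q)\equiv f(\alpha^Ly^q)$ modulo $\m$, the proposition follows. \qed

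\section{Ideals of large projective dimension}

Fix $L$ and $k_0$ as in Proposition~\ref{nil}. Let $a_1$ be one of the $a_\nu$ of least exponent. The \emph{test monomials} are the $a_1^La$, with $a$ a basis vector of $A$, and the $a_1^Ly^q$ with $|q|=k_0$.

A \emph{detector} is a graded $K[x]$-module $\Gamma$ with a linear functional $\omega$ on its part of degree zero, such that
\begin{enumerate}
\item $\omega f$ kills the test monomials for every $f\in\Hom_{K[x]}(D,\Gamma)_0$;
\item $\omega f(a_1^L)\ne0$ for some $f\in\Hom_{K[x]}(S,\Gamma)_0$.
\end{enumerate}
Both $D$ and $S$ are presented in degrees $0$ and $1$, so only these degrees of $\Gamma$ matter. By Proposition~\ref{nil} and \eqref{std}, the module $\Gamma_L$ is a detector: let $\omega$ reduce modulo $\m$ and evaluate at a point where $\ell(a_1)\ne0$. We now replace $\Gamma_L$ by a detector with a short description.

\subsection{A detector in normal form}

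Let $E=K^{m+1}$, with basis $\varepsilon_0,\dots,\varepsilon_m$. Let $\theta_1$ be the shift $\varepsilon_i\mapsto\varepsilon_{i+1}$, with $\varepsilon_m\mapsto0$. Let $\theta_2$ be the reversal $\varepsilon_i\mapsto\varepsilon_{m-i}$. Let $\theta_3$ be the coordinate projection that kills $\varepsilon_i$ for $i\in\Sigma$. Write $\theta_j^{(s)}$ for $\theta_j$ acting on the $s$-th factor of a tensor power of $E$.

\begin{lem}\label{normal}
There is a detector of the form
\[
\Gamma^\natural=\{g\in\Gamma^\circ\otimes E^{\otimes q}:\ \pi_{sj}g=\theta_j^{(s)}\pi'_{sj}g\ \text{ for }s\le q,\ j\le3\}.
\]
Here $\Gamma^\circ\subset K[x](d)^C$ is the kernel of a map of graded free modules, and $\pi_{sj},\pi'_{sj}$ are tuples of coordinate projections. The integers $d,q$ are independent of $m$ and $U$, and $C$ is bounded independently of $m$.
\end{lem}

\begin{proof}
\emph{Step 1: elementary maps.} Consider the following operations on tensor powers of $E$: applying some $\theta_j^{(s)}$; inserting $\varepsilon_0$ as a factor; taking the $\varepsilon_0$-coordinate in a factor; inserting $\sum\varepsilon_i\otimes\varepsilon_i$ as two factors; and contracting two factors. Call a map between sums of tensor powers \emph{elementary} if it is built from these by linear combination and composition. We require that the numbers of summands and of operations be bounded independently of $m$, and that the number of factors be bounded independently of $m$ and $U$.

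Transposes of elementary maps are elementary, since $\theta_1^T=\theta_2\theta_1\theta_2$. Permutations of factors are elementary, since an insertion followed by a contraction moves a factor. So are the matrix units whose indices lie at distance $O(1)$ from $0$ or $m$.

Present $D$ using words $w$ in the variables $a,y$ as generators. Index the variables by exponents in $[0,m]$, and set the missing ones equal to zero. The presentation matrix $(\rho_{iw})$ has entries of degree at most one in $x$, and its coefficients are elementary. Indeed, commutativity is expressed by permutations. The equations of $J$ come from fixed sheaf maps $\mathcal A_{r-1}\to\mathcal A_r$, so they are expressed by shifts. The $Q_s$ are expressed by $\sum\varepsilon_i\otimes\varepsilon_i$, by $\theta_3$, and by basis vectors near the two ends, thanks to Lemma~\ref{zeta}.

\emph{Step 2: $\Gamma_L$ is a kernel.} The module $\bigoplus_iH^0(X,\OO(L(H+7H_0)+iH_r))$ is the module of sections of a vector bundle on the $x$-plane. So it is the kernel of a map of graded free modules, and its inclusion splits after multiplication by a nonzero form. The conditions \eqref{van} take values in copies of the corresponding modules on the fibres $\{u_0=p\}$. These modules are torsion-free because $r\ge2$, and they are translates of one another under $GL_3$. So they embed in free modules with a common twist. Altogether, $\Gamma_L$ is the kernel of a map
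\[
\Phi=\sum_\mu x^\mu\Phi_\mu\colon K[x](d)\otimes W\to K[x](d')\otimes W',
\]
where $W,W'$ are vector spaces and $d,d'$ depend only on $L$ and $r$. Extend $\omega$ to $K[x]_d\otimes W$.

\emph{Step 3: the universal certificate.} An element of $\Hom(D,\Gamma_L)_0$ is a tuple of $f_w\in K[x]_d\otimes W$ with $\Phi f_w=0$ and $\sum_w\rho_{iw}f_w=0$. By linear algebra, property (1) is equivalent to the existence of functionals $\chi_{w_0w}$ and $\xi_{w_0i}$ such that
\begin{equation}\label{cert}
\chi_{w_0w}\circ\Phi+\sum_i\xi_{w_0i}\circ\rho_{iw}=\begin{cases}\omega&\text{if }w=w_0,\\0&\text{otherwise,}\end{cases}
\end{equation}
for all words $w$ and all test words $w_0$.

To $b\in W$ attach a tuple of scalars. It consists of the values of $\omega$ and of the $\xi$'s on the monomial multiples of $b$, and the values of the $\chi$'s on the monomial multiples of each $\Phi_\mu b$. Then \eqref{cert} is an elementary system of linear equations on this tuple. Let $W^\natural$ be the space of all its solutions. Let $\Phi^\natural_\mu$ extract the coordinates belonging to $\Phi_\mu$, and let $\Gamma^\natural$ be the kernel of $\sum x^\mu\Phi_\mu^\natural$ on $K[x](d)\otimes W^\natural$.

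The identities \eqref{cert} hold tautologically for $W^\natural$, so $\Gamma^\natural$ has property (1). The map $W\to W^\natural$ induces a map $\Gamma_L\to\Gamma^\natural$ compatible with $\omega$, which gives property (2).

\emph{Step 4: simplifying the equations.} Pad all tensors with $\varepsilon_0$, so that they lie in one power $E^{\otimes q}$. Introduce a new unknown for each intermediate value of each elementary map. To insert $\sum\varepsilon_i\otimes\varepsilon_i$ into two unused factors $s,s'$ of $g$, take the unique solution of
\[
g'=g+\theta_1^{(s)}\theta_1^{(s')}g' .
\]
To contract, solve the same equation with $\theta_1^T$ in place of $\theta_1$, and then apply $1-\theta_1\theta_1^T$ in both factors. The new unknowns are uniquely determined by the old ones, so the module is unchanged. Now every equation either has the form $g'=\theta_j^{(s)}g$, or is a relation among the unknown tensors with coefficients in $K[x]$. Equations of the second kind define $\Gamma^\circ$.
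\end{proof}

\subsection{Encoding the detector by quadrics}

\begin{prop}\label{gadget}
There are linearly presented $K[x]$-modules $M_0,\dots,M_q$ such that
\[
M_0\otimes_{K[x]}\dots\otimes_{K[x]}M_q\otimes_{K[x]}S
\]
has a nonzero element killed by a power of $(a,y)$. As $m\to\infty$, their total number of relations is at most $C_1m+O(1)$, where $C_1$ is independent of $U$.
\end{prop}

\begin{proof}
Choose $6q$ disjoint sets of $\binom{d+3}2$ general points in the $x$-plane. Assign six sets to each $s\le q$. Three of them correspond to three distinct lines $l\subset K^2$, and three to $j=1,2,3$. Define subsheaves
\[
\Psi_s\subset E^*\otimes K^2\otimes\OO,\qquad\mathcal G\subset\widetilde{\Gamma^\circ}\otimes(K^2)^{\otimes q}
\]
by the following conditions on values at these points.
\begin{itemize}
\item At the points for $(s,l)$, the values of $\Psi_s$ lie in $E^*\otimes l$. The values of $\mathcal G$ lie in $l$ in the $s$-th factor.
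\item At the points for $(s,j)$, the values of $\Psi_s$ have the form $(\theta_j^*\xi,\xi)$. The values of $\mathcal G$, written as pairs $(g_1,g_2)$ using the $s$-th factor, satisfy $\pi'_{sj}g_1=\pi_{sj}g_2$.
\end{itemize}

Let $i\in\{0,1\}$. Since $\widetilde{\Gamma^\circ}$ is reflexive, a map $\bigotimes\Psi_s\to\mathcal G(i)$ is an element of $\Gamma_i^\circ\otimes(E\otimes\End K^2)^{\otimes q}$ that respects the conditions at the points. A form of degree at most $d+1$ that vanishes on one of the sets is zero. So the conditions hold identically. Those of the first kind say that the element is $g\otimes\mathrm{id}$, and those of the second kind say that $g\in\Gamma^\natural$. Hence
\begin{equation}\label{hom}
\Hom\Bigl(\bigotimes\Psi_s,\mathcal G(i)\Bigr)=\Gamma_i^\natural\qquad(i=0,1),
\end{equation}
compatibly with multiplication by $x$.

Put $e=6\binom{d+3}2$. Each $\Psi_s(e)$ is $0$-regular. So $M_s=\bigoplus_{i\ge0}H^0(\Psi_s(e+i))$ is linearly presented, with at most $6\binom{e+2}2(m+1)$ relations.

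Let $G=\bigoplus_{i\in\mathbb Z}H^0(\mathcal G(qe+i))$, and let $M_0$ be the graded $K$-dual of $G/G_{\ge2}$. Its dimension is bounded independently of $m$. Since $G$ has depth at least two, the Koszul complex shows that $\Hom(K,G/G_{\ge2})$ lies in degree $1$ and $\Ext^1(K,G/G_{\ge2})$ lies in degree $0$. Thus $M_0$ is linearly presented as well.

Put $M=M_0\otimes\dots\otimes M_q$. Let $T$ be any of $K[x]$, $D$ and $S$. The module $M_1\otimes\dots\otimes M_q\otimes T$ is presented in degrees $0$ and $1$. Adjunction and \eqref{hom} therefore give
\[
\bigl((M\otimes T)_0\bigr)^*=\Hom(M_1\otimes\dots\otimes M_q\otimes T,G)_0=\Hom(T,\Gamma^\natural)_0 .
\]
For $T=K[x]$, this identifies $\omega$ with an element of $M$. By (2), $\omega\otimes a_1^L\ne0$ in $M\otimes S$. By (1), its products with the variables $a$, and with the monomials of degree $k_0$ in $y$, vanish already in $M\otimes D$.
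\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Consider the ring
\[
S'=\Sym_{K[x]}(M_0\oplus\dots\oplus M_q)\otimes_{K[x]}S .
\]
It is defined by $Q_1,\dots,Q_c$ and by at most $n_{r-1}+C_1m+O(1)$ quadrics lying in $(x_1,x_2,x_3)$. The module of Proposition~\ref{gadget} is an $S$-direct summand of $S'$. So $S'$ has an associated prime containing all the variables $a,y$.

Homogenize the $Q_s$ with one new variable $t$. We get an ideal $I$ of quadrics with $(R/I)_t\cong S'[t,t^{-1}]$. Hence $\pd(R/I)\ge2^cn_r-O(1)$. The ideal $I$ lies in a proper ideal with $3+c=h$ generators. After adding at most $h$ squares of new variables, its height is exactly $h$.

By \eqref{fib}, $I$ has at most $(1+C_1/\dim U)\,n_{r-1}+O(1)$ generators. Also by \eqref{fib}, $n_r/n_{r-1}\ge\rho_r$, where $\rho_1=1$ and $\rho_{i+1}=3-1/\rho_i$. For large $m$ the number $n_{r-1}$ is a linear function of $m$, and $P(h,n)$ is nondecreasing in $n$. Therefore
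\[
\liminf_{n\to\infty}\frac{P(h,n)}n\ge\frac{2^{h-3}\rho_r}{1+C_1/\dim U}.
\]
Let $\dim U\to\infty$, and then let $r\to\infty$. The sequence $\rho_r=1,2,\frac52,\frac{13}5,\dots$ increases to $\tau^2$.
\end{proof}

\section{Final questions}

Our theorem identifies the leading term of $P(h,n)$, but we have no explicit estimate for the error.

\begin{qst}
For fixed $h\ge4$, what is the order of $P(h,n)-2^{h-3}\tau^2n$? Is this difference bounded above?
\end{qst}

We used characteristic zero for the Reynolds operator in Proposition~\ref{terminal}, and for polarization and differentiation in Sections 5 and 6.

\begin{qst}
Does the main theorem hold in positive characteristic, with the same constants?
\end{qst}

\end{document}
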